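\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Proof}{\medskip\noindent\emph{Proof. }}
\newcommand{\cqfd}{\hfill $\Box$\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[]{Arc algebras, $\cW_r$ characters and Rogers-Ramanujan identities
from dilogarithm identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Rogers-Ramanujan-type identity implies a dilogarithm identity in the limit $q\to1$.
We prove a converse for the identities that come from differential algebras.
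Let $A$ be the arc algebra of a weighted homogeneous fat point, or a quasi-particle
algebra with nilpotent generators. We show that the Hilbert series of any proper graded
differential quotient of $A$, at $q=e^{-\ve}$, is smaller than that of $A$ by a factor
$e^{-\gamma/\ve}$, with $\gamma>0$. Thus any single missing relation changes the
effective central charge.

It follows that a $C_2$-cofinite vertex operator algebra is classically free if and only
if its arc algebra has the same effective central charge, and that a quasi-particle
spanning set is a basis if and only if the corresponding dilogarithm identity holds.
For the minimal models $\cM^{\,r,r+d}_r$ of $\cW_r$, whose characters count cylindric
partitions, the analogue of Gordon's theorem is reduced, in every rank, to one inequality
between real numbers. We do not prove that inequality.
\end{abstract}

\maketitle

\section{Introduction}
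\label{introduction}

{\it
We recall the algebraic form of the Andrews-Gordon identities and the question that it
raises in higher rank, and explain how much of this question we answer.
}

\subsection{Gordon's theorem as a Hilbert series}
Let $w(t)=\sum_{j\ge0}w_jt^j$, where $w_j$ has degree $j+2$, and divide
$\CC[w_0,w_1,\cdots]$ by the coefficients of $w(t)^{k+1}$. The result is the arc algebra
of $\CC[w]/(w^{k+1})$. It maps onto the associated graded of the vacuum module of the
Virasoro minimal model $\cM^{\,2,2k+3}_2$. The Hilbert series of the first space is the
sum side of an Andrews-Gordon identity \cite{andrews,gordon}, and that of the second is
the product side. The identity says that the map is injective
\cite{feigin.frenkel,bms,ekeren.heluani}.

\subsection{Cylindric partitions and higher rank}
Foda and Welsh \cite{foda.welsh} derived the Andrews-Gordon-Bressoud identities from
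cylindric partitions with two rows, and proposed those with $r$ rows as a route to the
identities of $\cW_r$. Sum sides for $r=3$ are found in \cite{asw,corteel.welsh,warnaar}.
For coprime rank and level, Huang, Lau and Ono \cite{hlo} recently proved a sum side for
the balanced profile, which was conjectured in \cite{hjo}.

\subsection{Classical freeness}
The algebraic statement has its own higher-rank version. For any vertex operator algebra
$V$, the arc algebra of Zhu's $C_2$-algebra maps onto $\gr V$ \cite{li,arakawa.2012}, and
$V$ is called \emph{classically free} if this map is injective. The Ising model is not
classically free \cite{aeh}, while the boundary admissible $\mathfrak{sl}_2$ algebras are
\cite{arakawa.dai}. By the \emph{higher-rank Gordon problem} we mean the question whether
the vacuum module of $\cM^{\,r,r+d}_r$ is classically free.

\subsection{The dilogarithm test}
The usual way to prove such a statement is to find a spanning set, and then either to
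prove that it is linearly independent or to evaluate its generating function exactly.
Comparing the exponential growth of the two sides as $q\to1$ asks for much less. It leads
to an identity for the Rogers dilogarithm \cite{richmond.szekeres,nrt,zagier}, and has
long served as a necessary condition. For general $q$-series it is not sufficient. The two
Rogers-Ramanujan functions, for instance, grow at the same rate.

\subsection{Purpose of this work}
We show that the test is sufficient when one side is the Hilbert series of a differential
quotient of the algebra that gives the other. Our theorem holds for every weighted
homogeneous fat point. It needs no basis of the arc algebra, no formula for its Hilbert
series, and no information about the kernel.

We fall short of solving the higher-rank Gordon problem. We prove that, for every $r$ and
$d$, it is equivalent to an upper bound on one growth rate, and that if it has a negative
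answer then the two sides differ by an exponentially large factor.

\subsection{Related ideas}
We work in the functional realisation of Feigin and Stoyanovsky \cite{feigin.stoyanovsky}.
The product in section {\bf \ref{inserting}} is a shuffle product of the kind introduced
by Feigin and Odesskii \cite{feigin.odesskii}. That a differential algebra with nilpotent
generators can behave like an integral domain was shown by Pogudin \cite{pogudin}.
Statements of the form `every proper quotient grows more slowly' are familiar for
irreducible shifts of finite type \cite{lind.marcus} and for free groups
\cite{grigorchuk.harpe}. We have not found one for arc algebras in the literature.

\subsection{Outline of contents}
Section {\bf \ref{algebras}} introduces the algebras and their duals.
Section {\bf \ref{results}} states the results.
Sections {\bf \ref{inserting}} and {\bf \ref{exchanging}} contain the two constructions on
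which the proof rests, and section {\bf \ref{proof}} combines them.
The corollaries are derived in section {\bf \ref{consequences}}.
In section {\bf \ref{discussion}}, we examine the hypotheses and say what remains open.

\section{Differential algebras}
\label{algebras}

\noindent {\it
We define a class of algebras that contains the arc algebras and the quasi-particle
algebras, describe their duals by polynomials, and bound the weight of a typical state.
}

\subsection{Fields and gradings}
Fix positive integers $k_1,\cdots,k_\ell$, and let
\begin{equation}
\cO=\CC[x_{i,j}\,|\,1\le i\le\ell,\ j\ge0],\qquad \partial x_{i,j}=(j+1)\,x_{i,j+1}.
\end{equation}
The variable $x_{i,j}$ has \emph{weight} $k_i$, \emph{order} $j$ and \emph{degree}
$k_i+j$. `Graded' refers to the degree, and `bigraded' to the weight and the order.
The \emph{field} of $u\in\cO$ is $u(t)=e^{t\partial}u$. In particular, that of $x_{i,0}$
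is $x_i(t)=\sum_jx_{i,j}t^j$. A \emph{differential ideal} is an ideal that is stable under
$\partial$. The differential ideal generated by $u$ is the ideal generated by the
coefficients of $u(t)$, and is denoted $[u]$.

\subsection{Growth}
For a graded space $B$, put $H_B=\sum_n\dim B_n\,q^n$. Throughout, $q=e^{-\ve}$ with
$0<\ve\le1$, and inequalities between Hilbert series are inequalities between real
numbers. The \emph{effective central charge} of $B\ne0$ is
\begin{equation}
c(B)=\limsup_{\ve\to0}\ \frac{6\ve}{\pi^2}\log H_B .
\end{equation}
We write $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$, and recall that
$(q;q)_\infty^{-1}\le e^{\pi^2/6\ve}$.

\subsection{Gauge transformations}
For a polynomial $f$, let $E_f$ be the derivation of $\cO$ given by
$E_f\,x_i(t)=k_if(t)x_i(t)$, and put $E_m=E_{t^m}$. These derivations commute, and $E_m$
preserves the weight and lowers the order by $m$. For all $u\in\cO$,
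\begin{equation}\label{Eq:Gauge}
E_f\bigl(u(t)\bigr)=\sum_{m\ge0}\frac{f^{(m)}(t)}{m!}\,(E_mu)(t).
\end{equation}
For $u=x_{i,j}$ this is the formula for the $j$-th derivative of a product, and the
general case follows because both sides obey the Leibniz rule in $u$.

For a non-zero polynomial $g$, let $\Theta_g$ be the substitution
$x_i(t)\mapsto g(t)^{k_i}x_i(t)$. If $u$ has weight $\kappa$, the exponentiated form of
\eqref{Eq:Gauge} is
\begin{equation}\label{Eq:FiniteGauge}
\Theta_g\bigl(u(t)\bigr)=g(t)^\kappa\,
\Bigl(\exp\Bigl(\sum_{m\ge1}g_mE_m\Bigr)u\Bigr)(t),
\qquad g_m=\frac{(\log g)^{(m)}(t)}{m!},
\end{equation}
where the rational functions $g_m$ are treated as scalars.

\subsection{Admissible algebras}
We call $A=\cO/I$ \emph{admissible} if
\begin{enumerate}
\item[{\bf 1.}] $I$ is the differential ideal generated by a finite-dimensional bigraded
space $\cR$ of elements without constant term;
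\item[{\bf 2.}] $E_m\cR\subset\cR$ for all $m$;
\item[{\bf 3.}] each $x_{i,0}$ is nilpotent in $A$.
\end{enumerate}
By \eqref{Eq:Gauge}, every $E_f$ then acts on $A$. A bihomogeneous $v\in A$ is
\emph{primary} if $E_mv=0$ for all $m\ge1$.

\subsubsection{Example}
A \emph{fat point} will mean a non-zero finite-dimensional algebra
$R=\CC[x_1,\cdots,x_\ell]/(f_1,\cdots,f_e)$, with each $f_a$ homogeneous for the weights
$k_i$. Its \emph{arc algebra} $JR$ is the quotient of $\cO$ by the coefficients of the
series $f_a(x_1(t),\cdots,x_\ell(t))$. It is admissible, because the $f_a$ have order zero.

\subsubsection{Example}
\label{nahm.algebra}
Let $M$ be a symmetric $\ell\times\ell$ matrix of non-negative integers, with even
positive diagonal entries. The \emph{quasi-particle algebra} $\cN_M$ is obtained by taking
for $\cR$ the span of the products $x_{i,a}x_{j,b}$ with $a+b<M_{ij}$. These relations say
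that $x_i(t)x_j(t')$ is divisible by $(t-t')^{M_{ij}}$. The algebra is admissible, and its
Hilbert series is the Nahm sum
\begin{equation}\label{Eq:Nahm}
H_{\cN_M}=\sum_{n_1,\cdots,n_\ell\ge0}
\frac{q^{\frac12\sum_{i,j}M_{ij}n_in_j+\sum_i(k_i-\frac12M_{ii})n_i}}
{(q;q)_{n_1}\cdots(q;q)_{n_\ell}}\,,
\end{equation}
as one sees at once from the description of the dual in the next subsection.

\subsection{The functional realisation}
\label{functional}
A star denotes the graded dual. Let $X$ stand for a product
$x_{i_1}(t_1)\cdots x_{i_n}(t_n)$ in independent variables. We refer to its factors as
\emph{particles}, and write $\wt(a)=k_{i_a}$ for the weight of the $a$-th one.
An element $\phi\in\cO^*$ is the same thing as a family of polynomials $\phi(X)$, symmetric
under permutations of the particles, and zero for large $n$. If $\phi$ has weight $w$ and
order $e$, then $\phi(X)$ is homogeneous of degree $e$, and vanishes unless the particles
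have total weight $w$.

If $u$ is bihomogeneous, then $\phi(u(s)X)$ is computed, for each monomial of $u$, by
adjoining new particles to $X$, differentiating $\ord u$ times in total in their variables,
and setting all of these variables equal to $s$. We call the new particles a
\emph{cluster}. The functional $\phi$ annihilates $[u]$ if and only if $\phi(u(s)X)=0$ for
all $X$.

\subsection{The weight of a typical state}

\begin{lemma}\label{Weight}
Let $A$ be admissible. There is a constant $\Lambda$ such that, for every non-zero bigraded
quotient algebra $B$ of $A$, the elements of weight at most $\Lambda/\ve$ contribute at
least half of $H_B$.
\end{lemma}

\Proof
Choose $\nu$ such that $x_{i,0}^\nu=0$ for all $i$. Then $x_i(t)^\nu=0$. The coefficient of
$t^{\nu j}$ expresses $x_{i,j}^\nu$ through monomials in which the squares of the second
indices have a larger sum. This sum is bounded in each degree. Hence $A$ is spanned by the
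monomials in which every variable has exponent less than $\nu$. If such a monomial has $n$
factors with first index $i$, its degree is at least $n^2/2\nu$. So there is a constant $C$
such that $\wt\le C\sqrt{\deg}$ on all non-zero bihomogeneous elements of $A$.

Since $H_\cO\le(q;q)_\infty^{-\ell}$, the degrees above $8\ell/\ve^2$ contribute at most
\begin{equation}
e^{-4\ell/\ve}\,(e^{-\ve/2};e^{-\ve/2})_\infty^{-\ell}
\le e^{-(4-\pi^2/3)\ell/\ve}<\tfrac12
\end{equation}
to $H_B$. As $H_B\ge1$, we may take $\Lambda=C\sqrt{8\ell}$.
\cqfd

\section{The growth gap. Outline of results}
\label{results}

\noindent {\it
We state the gap theorem, and what it implies for quasi-particle bases, for classical
freeness and for $\cW_r$.
}

\subsection{Main result}

\begin{theorem}\label{Gap}
Let $A$ be admissible, and let $K\ne0$ be a graded differential ideal of $A$. Then there is
$\gamma>0$ such that, for all sufficiently small $\ve$,
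\begin{equation}\label{Eq:Gap}
H_{A/K}\le e^{-\gamma/\ve}H_A .
\end{equation}
In particular, $c(A/K)<c(A)$ whenever $K\ne A$.
\end{theorem}

\noindent The ideal $K$ is not assumed to be stable under gauge transformations. This
matters in the applications, where nothing is known about $K$ in advance.

\subsection{From dilogarithm identities to $q$-series identities}
Let $L$ be the Rogers dilogarithm, normalised by $L(1)=\pi^2/6$. If $M$ is positive
definite, the equations $1-Q_i=\prod_jQ_j^{M_{ij}}$ have a unique solution with all
$Q_i\in(0,1)$ \cite{zagier}.

\begin{corollary}\label{Dilog}
Let $M$ be as in paragraph {\bf \ref{nahm.algebra}} and positive definite, and let $B\ne0$
be a graded differential quotient of $\cN_M$. Then $H_B$ equals the Nahm sum
\eqref{Eq:Nahm} if and only if
\begin{equation}\label{Eq:Dilog}
\frac6{\pi^2}\sum_{i=1}^\ell L(1-Q_i)=c(B).
\end{equation}
\end{corollary}

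\subsection{Classical freeness}
Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra with $V_0=\CC$, and let
$R_V=V/V_{(-2)}V$. Assume that $V$ is $C_2$-cofinite, so that $R_V$ is a fat point.

\begin{corollary}\label{Free}
$V$ is classically free if and only if $c(JR_V)=c(V)$.
\end{corollary}

\subsection{The minimal models $\cM^{\,r,r+d}_r$}
Let $r,d\ge2$ be coprime, put $N=r+d$, and let $V$ be the simple $\cW_r$ algebra of
$\cM^{\,r,N}_r$. It is $C_2$-cofinite \cite{arakawa.2015}. Its character
\cite{fkw,arakawa.2007} is $(q;q)_\infty$ times the generating function of the cylindric
partitions of profile $d\Lambda_0$ \cite{foda.welsh}. By Borodin's formula \cite{borodin},
it equals
\begin{equation}\label{Eq:Product}
\chi_{r,d}=\frac{(q;q)_\infty}{(q^N;q^N)_\infty}
\prod_{i=1}^r\prod_{j=1}^d\frac1{(q^{i+j-1};q^N)_\infty}\,.
\end{equation}

\begin{corollary}\label{Wr}
Let $A=JR_V$. The following are equivalent.
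\begin{enumerate}
\item[{\bf 1.}] $V$ is classically free.
\item[{\bf 2.}] $H_A=\chi_{r,d}$.
\item[{\bf 3.}] $\displaystyle\liminf_{\ve\to0}\frac{6\ve}{\pi^2}\log H_A
\le\frac{(r-1)(d-1)}{r+d}$.
\end{enumerate}
If they fail, then $H_A\ge e^{\gamma/\ve}\chi_{r,d}$ for some $\gamma>0$ and all small $\ve$.
\end{corollary}

\subsection{Plan of proof}
From the functionals on $A/K$ we make exponentially more functionals on $A$, by performing
$h$ local modifications, where $h\ve$ is small but fixed. Each modification raises the
degree by $O(1/\ve)$, and so costs a bounded factor in the Hilbert series. The number of
choices per modification is of order $1/h\ve$, which outweighs this cost. The work lies in
showing that the new functionals are linearly independent.

If $K$ contains a non-zero primary element, the modification is the insertion of a cluster
that violates this relation (Lemma {\bf \ref{Insert}}). Otherwise, some relation in $K$ is
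moved out of $K$ by a gauge transformation, and the modification is that transformation
(Lemma {\bf \ref{Exchange}}). An induction combines the two cases.

\section{Inserting clusters}
\label{inserting}

\noindent {\it
We multiply functionals on $A$, and use the product to prove the theorem for an ideal
generated by a primary element.
}

\subsection{A product of functionals}
Let $D$ be a positive even integer that exceeds the orders of all the elements of $\cR$.
For $\phi_0,\cdots,\phi_h\in A^*$, define $\Phi=\phi_0*\cdots*\phi_h\in\cO^*$ by
\begin{equation}\label{Eq:Shuffle}
\Phi(X)=\sum_{X=X_0X_1\cdots X_h}\ \prod_{\alpha=0}^h\phi_\alpha(X_\alpha)\
{\prod_{a<b}}'(t_a-t_b)^{D\wt(a)\wt(b)} .
\end{equation}
The sum is over all ways to distribute the particles of $X$ among $h+1$ labelled
\emph{blocks}, and the primed product is over the pairs of particles in different blocks.

\begin{lemma}\label{Cluster}
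Let $u\in\cO$ be bihomogeneous, of positive weight and of order less than $D$. In
$\Phi(u(s)X)$, only the terms in which the whole cluster lies in one block survive. If this
is block $\alpha$, the effect on \eqref{Eq:Shuffle} is to replace $\phi_\alpha(X_\alpha)$ by
\begin{equation}\label{Eq:Cluster}
\phi_\alpha\bigl(\Theta_g(u(s))\,X_\alpha\bigr),\qquad
g(t)=\prod_{b\notin X_\alpha}(t-t_b)^{D\wt(b)} .
\end{equation}
Consequently, $\Phi\in A^*$.
\end{lemma}

\Proof
If two particles of the cluster, with variables $\tau$ and $\tau'$, lie in different blocks,
then the term is divisible by $(\tau-\tau')^D$. It is differentiated fewer than $D$ times,
and so vanishes at $\tau=\tau'=s$. If the cluster lies in block $\alpha$, then each of its
particles $x_i(\tau)$ enters the primed product through the factor $g(\tau)^{k_i}$. This
gives \eqref{Eq:Cluster}.

For $u\in\cR$, formula \eqref{Eq:FiniteGauge} writes $\Theta_g(u(s))$ as a combination of
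fields of elements of $\cR$. These are annihilated by $\phi_\alpha$, and therefore $\Phi$
annihilates $I$.
\cqfd

\subsection{The insertion inequality}
Let $v\in A$ be a non-zero primary element of weight $\kappa>0$, and enlarge $D$ so that
$D>\ord v$. Write $v(t)=\sum_jv_jt^j$. By \eqref{Eq:Gauge}, $E_jv_j=\kappa v$, so that
$v_j\ne0$. We can thus choose $\lambda_j\in A^*$, of the same bidegree as $v_j$, such that
$\lambda_j(v(t))=t^j$.

For a multiset $\mathbf j=\{j_1,\cdots,j_h\}$ of non-negative integers, put
\begin{equation}\label{Eq:Monomial}
S_{\mathbf j}=\sum_{\sigma\in\mathfrak S_h}s_1^{j_{\sigma(1)}}\cdots s_h^{j_{\sigma(h)}} .
\end{equation}

\begin{lemma}\label{Insert}
Let $B=A/[v]$. For every $h\ge0$,
\begin{equation}\label{Eq:Insert}
H_A\ge\frac{q^{\,h\deg v+D\kappa^2h^2+D\kappa h\Lambda/\ve}}{2\,(q;q)_h}\,H_B .
\end{equation}
\end{lemma}

\Proof
For $\phi\in B^*\subset A^*$, let $\Phi=\phi*\lambda_{j_1}*\cdots*\lambda_{j_h}$. We evaluate
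$\Phi(v(s_1)\cdots v(s_h)X)$ by applying Lemma {\bf \ref{Cluster}} to one cluster after
another. Since $v$ is primary, $\Theta_g(v(s))=g(s)^\kappa v(s)$ in $A$, so each cluster
enters the primed product as a single particle of weight $\kappa$.

No cluster can lie in block $0$, because $\phi$ annihilates $[v]$. Each of the other $h$
blocks must have total weight $\kappa$. Hence each of them contains exactly one cluster and
nothing else, and all of $X$ lies in block $0$. Thus
\begin{equation}
\Phi\bigl(v(s_1)\cdots v(s_h)X\bigr)=S_{\mathbf j}\,\phi(X)
\prod_{\alpha<\beta}(s_\alpha-s_\beta)^{D\kappa^2}
\prod_{\alpha,\,a}(s_\alpha-t_a)^{D\kappa\wt(a)} .
\end{equation}
The last two products are non-zero and do not depend on $\phi$ or $\mathbf j$, while
$S_{\mathbf j}$ and $\phi(X)$ involve disjoint sets of variables. So the functionals $\Phi$
are linearly independent when $\phi$ runs over a bihomogeneous basis of $B^*$ and
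$\mathbf j$ over the multisets of size $h$. The degree of $\Phi$ is
\begin{equation}
\deg\phi+h\deg v+\sum_\alpha j_\alpha+D\kappa^2\binom h2+D\kappa h\wt\phi .
\end{equation}
The sum over $\mathbf j$ gives $(q;q)_h^{-1}$. Keeping only those $\phi$ of weight at most
$\Lambda/\ve$, and using Lemma {\bf \ref{Weight}}, we obtain \eqref{Eq:Insert}.
\cqfd

\subsection{The primary case}

\begin{lemma}\label{Primary}
The bound \eqref{Eq:Gap} holds for $K=[v]$.
\end{lemma}

\Proof
Put $C_1=\deg v+D\kappa^2+D\kappa\Lambda$, $\delta=e^{-C_1-1}$ and
$h=\lfloor\delta/\ve\rfloor$. Since $\ve\le1$ and $h\ve\le1$, the numerator in
\eqref{Eq:Insert} is at least $e^{-C_1h}$. Also $(q;q)_h\le h!\,\ve^h\le\delta^h$.
Hence $H_A\ge\frac12e^hH_B$, and any $\gamma<\delta$ will do.
\cqfd

\section{Exchanging clusters}
\label{exchanging}

\noindent {\it
We treat a relation that is not preserved by gauge transformations.
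}

\subsection{The setting}
\label{setting}
Let $K$ be a bigraded differential ideal of $A$, and $B=A/K$. Suppose that $u\in K$ is
bihomogeneous, and that $m\ge1$ is such that $E_lu\in K$ for all $l>m$. Put $v=E_mu$, and
let $\fv$ be the image of $[v]$ in $B$. We do not assume that $v$ is primary.

The previous argument does not apply here, because a functional on $B$ need not annihilate
$\Theta_g(u(s))$. Instead, we write
\begin{equation}\label{Eq:Split}
H_B=H_{B/\fv^n}+H_{\fv^n}
\end{equation}
for a suitable $n$, and bound the two terms separately.

\subsection{States with few clusters}

\begin{lemma}\label{Few}
For $n\ge1$, we have $H_{B/\fv^n}\le n\,H_{B/\fv}/(q;q)_n$.
\end{lemma}

\Proof
The $B/\fv$-module $\fv^l/\fv^{l+1}$ is generated by the products of $l$ coefficients of
$v(t)$. Its Hilbert series is therefore at most $H_{B/\fv}/(q;q)_l$. Now sum over $l<n$.
\cqfd

\subsection{States with many clusters}

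\begin{lemma}\label{Exchange}
For $1\le h\le n$,
\begin{equation}\label{Eq:Exchange}
H_A\ge\frac12\,q^{\,h(3mh+n)}\binom nh H_{\fv^n} .
\end{equation}
\end{lemma}

\Proof
Choose a graded subspace $F\subset B^*$ that restricts isomorphically onto $(\fv^n)^*$. For
$\phi\in F$, put
\begin{equation}
W_\phi(X)=\phi\bigl(v(s_1)\cdots v(s_n)X\bigr).
\end{equation}
This is symmetric in $s_1,\cdots,s_n$, and it vanishes for all $X$ only if $\phi=0$.

Let $Z$ be the direct sum of copies of $F$, indexed by the $\binom nh$ multisets
$\mathbf j$ of size $h$ with entries in $\{0,1,\cdots,n-h\}$. Grade it by
$\deg(\mathbf j,\phi)=\deg\phi+\sum_\alpha j_\alpha$. Then
\begin{equation}\label{Eq:HZ}
H_Z\ge q^{hn}\binom nh H_{\fv^n} .
\end{equation}
For an integer $p\ge m$, define a linear map $\Psi_p:Z\to A^*$, which raises the degree by
$hp$, by
\begin{equation}
\Psi_p(\mathbf j,\phi)=\phi\circ E_{p+j_1}\cdots E_{p+j_h} .
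\end{equation}
We will show that $\Psi_p$ has a small kernel for some $p\le3mh$.

\subsubsection{Testing on mixed clusters}
Evaluate $\Psi_p(\mathbf j,\phi)$ on
\begin{equation}\label{Eq:Test}
u(s_1)\cdots u(s_h)\,v(s_{h+1})\cdots v(s_n)\,X,
\end{equation}
and expand by the Leibniz rule. A term in which no derivation acts on some $u(s_\alpha)$
lies in $K$, and is annihilated by $\phi$. There are $h$ derivations and $h$ such factors.
So in every surviving term each $u(s_\alpha)$ is acted on once, and the other factors are
untouched. By \eqref{Eq:Gauge},
\begin{equation}
E_{p+j}\bigl(u(s)\bigr)\equiv s^{p-m}\sum_{l=1}^m\binom{p+j}l\,s^{j+m-l}\,(E_lu)(s)
\pmod K .
\end{equation}
Let $T_p(\mathbf j,\phi)$ be the family, indexed by $X$, of the values on \eqref{Eq:Test},
divided by $(s_1\cdots s_h)^{p-m}$. Then $\ker\Psi_p\subset\ker T_p$. The linear map $T_p$
depends polynomially on $p$, with degree at most $mh$, and the coefficient of $p^{mh}$ is
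the map
\begin{equation}\label{Eq:Top}
(\mathbf j,\phi)\longmapsto(m!)^{-h}\,S_{\mathbf j}(s_1,\cdots,s_h)\,W_\phi .
\end{equation}

\subsubsection{The top coefficient is injective}
The monomials $s_1^{a_1}\cdots s_n^{a_n}$ with $a_\alpha\le n-\alpha$ form a basis of
$\CC[s_1,\cdots,s_n]$ over the symmetric polynomials. Since $j_\alpha\le n-h$, the
polynomials $S_{\mathbf j}$ are supported on disjoint subsets of this basis. So they are
linearly independent over the symmetric polynomials. Each $W_\phi(X)$ is symmetric, and
$\phi\mapsto W_\phi$ is injective on $F$. Hence \eqref{Eq:Top} is injective.

\subsubsection{Choosing $p$}
Let $Z_e$ be a graded piece of $Z$. By the previous paragraph, some maximal minor of
$T_p|_{Z_e}$ is a non-zero polynomial in $p$ of degree $mh\dim Z_e$. At each $p$, it
vanishes to order at least $\dim\ker T_p|_{Z_e}$. Multiplying by $q^e$ and summing over
$e$ gives
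\begin{equation}
\sum_{p\ge m}H_{\ker\Psi_p}\le mh\,H_Z .
\end{equation}
One of the $2mh$ integers $p$ with $m\le p<m+2mh$ therefore satisfies
$H_{\ker\Psi_p}\le\frac12H_Z$. For this $p$ we have $p\le3mh$ and
$H_A\ge\frac12q^{hp}H_Z$. Together with \eqref{Eq:HZ}, this proves \eqref{Eq:Exchange}.
\cqfd

\section{Proof of the gap theorem}
\label{proof}

\noindent {\it
We enlarge $K$ one relation at a time until it contains a primary element, and control the
loss at each step.
}

\subsection{Reduction to bigraded ideals}
We may assume that $K\ne A$. Replace $K$ by the span of the components of highest weight of
its homogeneous elements. Since $\partial$ preserves the weight, this span is a bigraded
differential ideal, and it has the same Hilbert series as $K$. So we may assume that $K$ is
bigraded.

Choose a non-zero bihomogeneous element of $K$. Its weight is positive. Let $U\subset A$ be
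the span of this element and of its images under all products of the $E_m$. The space $U$
is finite-dimensional, bigraded and stable under every $E_m$.

\subsection{The induction}
We prove \eqref{Eq:Gap} for all bigraded differential ideals $K$ with $K\cap U\ne0$, by
induction on the codimension of $K\cap U$ in $U$.

\subsubsection{The case where $K\cap U$ is stable under every $E_m$}
This includes codimension zero. A non-zero bihomogeneous $v\in K\cap U$ of least order is
primary. Since $A/K$ is a quotient of $A/[v]$, the claim follows from
Lemma {\bf \ref{Primary}}.

\subsubsection{The remaining case}
There are a bihomogeneous $u\in K\cap U$ and an $m\ge1$ such that $v=E_mu\notin K$. For
this $u$, take the largest such $m$. We are then in the setting of subsection
{\bf \ref{setting}}. The ideal $K+[v]$ meets $U$ in a larger subspace than $K$ does. By
induction, there is $\gamma'>0$ such that $H_{B/\fv}\le e^{-\gamma'/\ve}H_A$ for small $\ve$.

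Choose $\delta\in(0,1]$ such that $\delta\log(2e/\delta)\le\gamma'/2$, and put
\begin{equation}
n=\lfloor\delta/\ve\rfloor,\qquad\eta=e^{-3m-2},\qquad h=\lfloor\eta n\rfloor .
\end{equation}
For small $\ve$ we have $1\le h\le n$.

Since $1-e^{-y}\ge y/2$ for $0\le y\le1$, we have
$(q;q)_n\ge n!\,(\ve/2)^n\ge(n\ve/2e)^n$. The function $y\log(2e/y)$ increases on $(0,1]$,
and so $(q;q)_n^{-1}\le e^{\gamma'/2\ve}$. Lemma {\bf \ref{Few}} now gives
\begin{equation}\label{Eq:First}
H_{B/\fv^n}\le n\,e^{-\gamma'/2\ve}H_A .
\end{equation}

In Lemma {\bf \ref{Exchange}}, we have $\ve(3mh+n)\le3m+1$ and
$\binom nh\ge(n/h)^h\ge\eta^{-h}$. Hence
\begin{equation}\label{Eq:Second}
H_{\fv^n}\le2e^{-h}H_A .
\end{equation}
Substituting \eqref{Eq:First} and \eqref{Eq:Second} into \eqref{Eq:Split} proves
\eqref{Eq:Gap} for any $\gamma<\min\{\gamma'/2,\eta\delta\}$. This completes the induction,
and the proof of Theorem {\bf \ref{Gap}}.
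\cqfd

\section{Consequences of the gap theorem}
\label{consequences}

\noindent {\it
We derive the three corollaries, illustrate them in rank two, and extend the theorem to
cones of positive dimension.
}

\subsection{Proof of Corollary {\bf \ref{Dilog}}}
For positive definite $M$, the effective central charge of the Nahm sum \eqref{Eq:Nahm} is
the left side of \eqref{Eq:Dilog} \cite{nrt,zagier}. Thus \eqref{Eq:Dilog} says that
$c(B)=c(\cN_M)$. By Theorem {\bf \ref{Gap}}, this holds if and only if $B=\cN_M$.
\cqfd

\subsection{Proof of Corollary {\bf \ref{Free}}}
The map $JR_V\to\gr V$ is a surjection of graded differential algebras
\cite{li,arakawa.2012}, and $H_{\gr V}=H_V$. Apply Theorem {\bf \ref{Gap}} to its kernel.
\cqfd

\subsection{Proof of Corollary {\bf \ref{Wr}}}
Statements {\bf 1} and {\bf 2} are equivalent because $A\to\gr V$ is surjective. Each factor
$(q^a;q^N)_\infty^{-1}$ in \eqref{Eq:Product} contributes $1/N$ to the growth rate, so that
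\begin{equation}
\lim_{\ve\to0}\frac{6\ve}{\pi^2}\log\chi_{r,d}=\frac{rd+1}N-1=\frac{(r-1)(d-1)}{r+d}\,.
\end{equation}
Hence {\bf 2} implies {\bf 3}. If {\bf 1} fails, then Theorem {\bf \ref{Gap}} gives
$H_A\ge e^{\gamma/\ve}\chi_{r,d}$ for all small $\ve$, and {\bf 3} fails.
\cqfd

\subsubsection{Example}
Let $r=2$ and $d=2k+1$. Then $\gr V$ is generated by a field $w(t)$ of weight $2$ with
$w(t)^{k+1}=0$. Filter it decreasingly by placing the coefficients of $w(t)^i$ in filtration
degree $i^2$. The standard quasi-particle relations \cite{feigin.stoyanovsky,georgiev} show
that the associated graded algebra is a quotient of $\cN_M$, with $k_i=2i$ and
$M_{ij}=2\min\{i,j\}$ for $1\le i,j\le k$. With $\theta=\pi/(2k+3)$, condition
\eqref{Eq:Dilog} is the identity of Richmond and Szekeres \cite{richmond.szekeres},
\begin{equation}
\frac6{\pi^2}\sum_{i=1}^kL\Bigl(\frac{\sin^2\theta}{\sin^2(i+1)\theta}\Bigr)
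=\frac{2k}{2k+3}\,.
\end{equation}
They obtained it as a limit of the Andrews-Gordon identities. Corollary {\bf \ref{Dilog}}
reverses the implication, and returns
\begin{equation}
\sum_{N_1\ge\cdots\ge N_k\ge0}
\frac{q^{N_1^2+\cdots+N_k^2+N_1+\cdots+N_k}}
{(q;q)_{N_1-N_2}\cdots(q;q)_{N_{k-1}-N_k}(q;q)_{N_k}}
=\frac{(q,q^{2k+2},q^{2k+3};q^{2k+3})_\infty}{(q;q)_\infty}\,.
\end{equation}
This identity is of course known. The example shows that the dilogarithm identity can take
the place of the proof of linear independence.

\subsection{An invariant of fat points}
If $R'$ is a non-zero proper graded quotient of a fat point $R$, then $JR'$ is a proper
differential quotient of $JR$, and so $c(JR')<c(JR)$. The effective central charge of the
arc algebra is thus a strictly monotone real invariant of fat points.

\subsection{Cones of positive dimension}
The nilpotency condition can be dropped if the weight is counted with a fugacity less than
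one. For a bigraded space $B$, let $H_B(z)$ be the Hilbert series in which an element of
weight $w$ and degree $n$ contributes $z^wq^n$.

\begin{theorem}\label{Cone}
Let $A$ satisfy conditions {\bf 1} and {\bf 2} of admissibility, let $K\ne0$ be a bigraded
differential ideal, and fix $0<z<1$. Then there is $\gamma>0$ such that
$H_{A/K}(z)\le e^{-\gamma/\ve}H_A(z)$ for all sufficiently small $\ve$.
\end{theorem}

\Proof
Nilpotency was used only in Lemma {\bf \ref{Weight}}. The weights above $\Lambda/\ve$ now
contribute at most $z^{\Lambda/\ve}H_\cO\le z^{\Lambda/\ve}e^{\pi^2\ell/6\ve}$, which is less
than $\frac12$ for large $\Lambda$. So that lemma holds for $H_B(z)$. The right side of
\eqref{Eq:Insert} acquires a factor $z^{\kappa h}$, which is absorbed by adding
$\kappa|\log z|$ to $C_1$. Lemma {\bf \ref{Few}} is unchanged because $z\le1$.
Lemma {\bf \ref{Exchange}} is unchanged because $F$ can be chosen bigraded and $\Psi_p$
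preserves the weight. Section {\bf \ref{proof}} then applies as it stands.
\cqfd

\section{Discussion}
\label{discussion}

\subsection{Summary of results}
An admissible algebra has no proper graded differential quotient with the same exponential
growth. So a presentation of a $C_2$-cofinite vertex operator algebra by an admissible
algebra is complete as soon as it has the right effective central charge. The corresponding
$q$-series identity then holds exactly.

\subsection{The hypotheses are needed}
Each of the following examples violates one hypothesis of Theorem {\bf \ref{Gap}}, and in
each the conclusion fails. All generators have weight $1$.

\subsubsection{The ideal must be differential}
The arc algebra of $\CC[w]/(w^2)$, and its quotient by the single variable $w_0$, have the
two Rogers-Ramanujan functions as their Hilbert series. The ratio of these is bounded.

\subsubsection{The relations must be stable under gauge transformations}
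Adjoin to an admissible algebra a generator $y$ with $y^2=0$ and $\partial y=0$. Setting
$y=0$ divides the Hilbert series only by $1+q$.

\subsubsection{The generators must be nilpotent}
The arc algebra of the node $xy=0$ has Hilbert series
\begin{equation}
\sum_{m,n\ge0}\frac{q^{mn+m+n}}{(q;q)_m(q;q)_n}=\frac1{(1-q)(q;q)_\infty}\,,
\end{equation}
and its quotient by $[y]$ has Hilbert series $(q;q)_\infty^{-1}$. In particular, the
restriction $z<1$ in Theorem {\bf \ref{Cone}} cannot be removed.

\subsection{Higher-rank identities}
By Corollary {\bf \ref{Wr}}, a solution of the higher-rank Gordon problem needs neither an
exact sum side nor a basis. It is enough to show that
\begin{equation}
\log\dim(JR_V)_n\le\bigl(1+o(1)\bigr)\,\pi\sqrt{\frac{2(r-1)(d-1)\,n}{3(r+d)}}\,,
\end{equation}
for which one may use spanning sets that overcount by a factor $e^{o(\sqrt n)}$. We have not
been able to prove this bound for general $r$ and $d$, nor to exclude that it fails in large
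rank.

\subsection{Other profiles}
The theorem concerns algebras, and so applies directly to vacuum characters. The first
example above shows that growth alone cannot tell the other modules of a minimal model
apart. We have also not treated odd generators, which would be needed to reach the Bressoud
identities through superconformal algebras.

\end{document}
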